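# OPTIMAL SIGNATURE SEQUENCES FOR MULTIUSER COMMUNICATIONS WITH FADING

Claude

*Autonomous unpublished manuscript*

Let $\mathbf S=(\mathbf s_1,\dots,\mathbf s_K)$ be an arbitrary $N\times K$ matrix with unit columns, $K>N$, and let $\mathbf P=\operatorname{diag}(p_1,\dots,p_K)$ have independent nonnegative entries. In wireless communications the $\mathbf s_k$ are signature sequences and the $p_k$ are faded powers. We find the large-system maximum over $\mathbf S$ of the sum capacity $E\log\det(\mathbf I+\sigma^{-2}\mathbf{SPS}^*)$, for arbitrary fading laws with finite means. For identically distributed powers we characterize the near-optimal matrices of bounded norm, and find the largest signal-to-interference ratio (SIR) per unit power that linear minimum mean-square error (LMMSE) detection can guarantee. Under Rayleigh or on–off fading, the same matrices are asymptotically optimal for the mean-square error and for every operator convex function of the spectrum. This proves the conjecture of Haikin, Zamir and Gavish that no frame improves on the MANOVA law in capacity or in noise amplification. The basic converse bounds hold at every finite $N$ and $K$.

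**1. Introduction.** In a synchronous code division multiple access system with $K$ users, processing gain $N$ and flat fading, the receiver observes

$$\mathbf y=\sum_{k=1}^K\sqrt{p_k}\,x_k\mathbf s_k+\mathbf w. \tag{1.1}$$

The symbols $x_k$ are independent and standardized, $\mathbf w$ is white Gaussian noise of variance $\sigma^2$, and the signatures $\mathbf s_k\in\mathbb C^N$ have unit length. The receiver knows the powers $p_k$, but the signatures are fixed before the powers are drawn. Two basic examples are Rayleigh fading, where $p_k$ is exponential, and on–off fading, where $p_k\in\{0,1\}$ records whether user $k$ is active.

Put $\mathbf A=\mathbf{SPS}^*+\sigma^2\mathbf I$ and $\mathbf A_k=\mathbf A-p_k\mathbf s_k\mathbf s_k^*$. The SIR of user $k$ under LMMSE detection is

$$\beta_k=p_k\eta_k,\qquad \eta_k=\mathbf s_k^*\mathbf A_k^{-1}\mathbf s_k, \tag{1.2}$$

and the mean-square error is $(1+\beta_k)^{-1}$. The ergodic sum capacity is $C(\mathbf S)=E\log\det(\sigma^{-2}\mathbf A)$.

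These quantities are well understood for signatures with independent and identically distributed (i.i.d.) entries. Tse and Hanly [18] found the limiting SIR, and Shamai and Verdú [16] the capacity under fading. Fluctuations were obtained by Tse and Zeitouni [19] and by Pan, Guo and Zhou [14], who also found the empirical distribution of the SIRs. Random signatures, however, are only a benchmark. What do the *best* signatures achieve?

For $K\le N$ one takes them orthogonal. For $K>N$ and nonrandom powers the answer is due to Rupf and Massey [15], Viswanath and Anantharam [21], and Viswanath, Anantharam and Tse [22]. With equal powers the optimal matrices are the tight frames, $\mathbf{SS}^*=(K/N)\mathbf I$.

With fading the question has, to our knowledge, remained open. Haikin, Zamir and Gavish [6] observed that random subsets of an equiangular tight frame have Wachter's MANOVA spectrum. They conjectured that no frame is asymptotically better in capacity or in noise amplification; see [7] and the monograph [5]. The evidence was numerical, together with an inequality for the moments of orders two, three and four [7]. Limiting spectra are known for many good designs [1, 4, 11, 20]. What has been missing is a matching converse for every $\mathbf S$, which we supply here.

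We need two functions of a fading law. For $\eta\ge0$ let

$$h(\eta)=E\frac{\eta p}{1+\eta p},\qquad v(\eta)=\frac{E[p(1+\eta p)^{-1}]}{E[(1+\eta p)^{-1}]}. \tag{1.3}$$

Then $h=\eta v/(1+\eta v)$ is strictly increasing. The function $v$ is nonincreasing, because the weights $(1+\eta p)^{-1}$ shift toward small $p$ as $\eta$ grows, and $v(0)=Ep$. We write $v_k(\cdot)$ when $p=p_k$.

THEOREM 1.1. *Assume that:*

(a) *$p_1,\dots,p_K\ge0$ are independent and $0<Ep_k<\infty$.*

(b) *$K>N$, and $\mathbf S$ is a nonrandom $N\times K$ matrix with unit columns.*

*Then the equations*

$$\frac1{b_k}=\sigma^2+(\lambda-v_k)_+,\qquad v_k=v_k(b_k),\qquad \sum_{k=1}^K\min(1,v_k/\lambda)=N \tag{1.4}$$

*have a positive solution, and for any such solution*

$$C(\mathbf S)\le C_*:=N\log\Big(1+\frac\lambda{\sigma^2}\Big)+\sum_{k=1}^KE\log\frac{p_k+1/b_k}{\sigma^2+\lambda}. \tag{1.5}$$

*Conversely, replace each user by $n$ independent users with the same fading law, and $N$ by $nN$. The bound becomes $nC_*$, and there are real signatures with sum capacity $nC_*-o(n)$. If the powers are bounded, the error is $O(1)$.*

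REMARK 1.1. Suppose the powers are i.i.d. with law $H$, and put $c=K/N$. We may then take $b_k=b$ and $\lambda=cv(b)$, where

$$\frac1b=\sigma^2+(c-1)v(b). \tag{1.6}$$

This root is unique because $\eta v(\eta)$ increases. Equation (1.6) takes the place of the Tse–Hanly equation $1/b=\sigma^2+cE[p/(1+bp)]$. In the i.i.d. case $b$ always denotes the root of (1.6).

The distance from optimality is measured by

$$\Delta(\mathbf S)=\|\mathbf{SS}^*-c\mathbf I\|_F^2+\sum_{k\ne l}|\mathbf s_k^*\mathbf s_l|^4 .$$

THEOREM 1.2. *Besides* (a) *and* (b), *assume that the powers are i.i.d. with a nondegenerate law $H$ and that $\|\mathbf S\|\le L$. There is $M=M(H,\sigma,L)$ such that*

$$C_*-C(\mathbf S)\ge\Delta(\mathbf S)/M. \tag{1.7}$$

*If $H$ has bounded support, then also*

$$C_*-C(\mathbf S)\le M\Delta(\mathbf S),\qquad \sum_{k=1}^KE(\eta_k-b)^2\le M\Delta(\mathbf S). \tag{1.8}$$

*For general $H$, as $N\to\infty$, we have $C_*-C(\mathbf S)=o(N)$ if and only if $\Delta(\mathbf S)=o(N)$. In that case $K^{-1}\sum_kE|\eta_k-b|\to0$.*

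REMARK 1.2. For near-optimal signatures the empirical distribution of the SIRs therefore approaches the law of $bp$.

By the Welch bound, $\Delta\ge(c-1)^2K/(K-1)$, with equality for equiangular tight frames. For $N$ randomly chosen rows of the Fourier matrix, suitably scaled, Theorem 4 of [9] gives $E\Delta=O(c^2)$. Thus, for bounded fading and bounded $c$, the maximum of $C(\mathbf S)$ is within a constant of $C_*$ at every size.

Tightness alone is not enough. For $c$ copies of one orthonormal basis, $\Delta=(c-1)K$.

THEOREM 1.3. *Assume* (a) *and* (b), *with i.i.d. powers.*

(i) *For every $\eta>b$ there is $\delta>0$, depending only on $H$ and, continuously, on $c,\sigma,\eta$, such that*

$$\frac1K\sum_{k=1}^KP(\eta_k<\eta)\ge\delta .$$

(ii) *Suppose that* (c) *the product $hv$ is a concave function of $h$, or that* (c′) *$\mathbf{SS}^*=c\mathbf I$. Then*

$$\frac1K\sum_{k=1}^KE\frac1{1+\beta_k}\ge E\frac1{1+bp}. \tag{1.9}$$

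(iii) *Condition* (c) *holds for on–off fading and for Rayleigh fading.*

REMARK 1.3. By (i) and Theorem 1.2, $b$ is the largest SIR per unit power that can be guaranteed to almost all users, whatever the fading law. In contrast, (ii) needs a hypothesis. At the end of Section 4 we give a two-point law for which a nontight matrix violates (1.9), and so beats every tight frame.

Let $F^{c,H}$ be the law determined by

$$m_*(\sigma^2):=\int\frac{dF^{c,H}(x)}{x+\sigma^2}=\frac1{\sigma^2+cv(b)},\qquad\sigma>0. \tag{1.10}$$

It is the free convolution power $H^{\boxplus c}$ of [13], which for on–off fading is the scaled MANOVA law.

COROLLARY 1.1. *Under the assumptions of Theorem* 1.3(ii), *and if $Ep^2<\infty$, every continuous operator convex function $f$ on $[0,\infty)$ satisfies*

$$\frac1NE\operatorname{tr}f(\mathbf{SPS}^*)\ge\int f\,dF^{c,H}. \tag{1.11}$$

*Further, let $K/N\to c>1$, and take any sequence of matrices with unit columns. Let $\mathbf S_{\mathcal A}$ retain each column independently with probability $\pi\in(0,1)$, or retain a uniformly chosen set of $\pi K+o(K)$ columns. Put $\alpha=\pi c$. Then*

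$$\begin{aligned}
|\mathcal A|^{-1}\operatorname{tr}(\mathbf S_{\mathcal A}^*\mathbf S_{\mathcal A})^{-1}&\ge\frac{1-\pi}{1-\alpha}-o_P(1)&&\text{if }\alpha<1,\\
N^{-1}\operatorname{tr}(\mathbf S_{\mathcal A}\mathbf S_{\mathcal A}^*)^{-1}&\ge\frac{c-1}{c(\alpha-1)}-o_P(1)&&\text{if }\alpha>1,
\end{aligned}\tag{1.12}$$

*where the trace is $+\infty$ for a singular matrix.*

The constants in (1.12) are the MANOVA noise amplifications. Together with (1.5), this proves the conjecture for both criteria. The same signatures are also optimal for outage, to second order.

COROLLARY 1.2. *Let $H$ be nondegenerate with bounded support, let $K/N>1$ stay bounded, and put*

$$Y_N=\frac{\log\det(\sigma^{-2}\mathbf A)-C_*}{\sqrt{K\operatorname{Var}\log(1+bp)}} .$$

*For every sequence of matrices with unit columns, $\liminf P(Y_N\le x)\ge\Phi(x)$, where $\Phi$ is the standard normal distribution function. If $\|\mathbf S\|=O(1)$ and $\Delta(\mathbf S)=o(\sqrt N)$, then $Y_N\xrightarrow{D}N(0,1)$.*

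We do not settle the analogous questions for higher moments or extreme eigenvalues, nor the exact optimality of equiangular frames at finite size. Signature design for discrete symbol alphabets [10] is not treated.

Two ingredients of Section 2 have well-known origins. The variables $t_k$ are the single-site scattering amplitudes of the coherent potential approximation [17]. Averaging a determinant that is affine in each variable is basic to [12], and Chen, Goldsmith and Eldar [3] used it to bound the worst-case capacity of a sampled channel.

Theorems 1.1, 1.2 and 1.3 are proved in Sections 2, 3 and 4, and the corollaries in Section 5. The letter $M$ stands for positive constants that may change from line to line. We write $x\asymp y$ for $y/M\le x\le My$. The spectral and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$.

**2. Proof of Theorem 1.1.** We start with two lemmas. Given numbers $b_k>0$, put $v_k=v_k(b_k)$ and

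$$j_k=\frac{b_k}{1+b_kv_k},\qquad t_k=\frac{p_k-v_k}{1+(p_k-v_k)j_k}=(1+b_kv_k)\frac{p_k-v_k}{1+b_kp_k}.$$

By (1.3), $Et_k=0$. Let $\mathbf V=\operatorname{diag}(v_k)$, $\mathbf T=\operatorname{diag}(t_k)$ and

$$\mathbf J=\mathbf S^*(\sigma^2\mathbf I+\mathbf{SVS}^*)^{-1}\mathbf S,\qquad \mathbf B=\mathbf J-\operatorname{diag}(j_k).$$

LEMMA 2.1. *The variable $Z=\det(\mathbf I+\mathbf{TB})$ is positive, $EZ=1$, and*

$$\det\mathbf A=Z\,\det(\sigma^2\mathbf I+\mathbf{SVS}^*)\prod_{k=1}^K\frac{1+b_kp_k}{1+b_kv_k}. \tag{2.1}$$

PROOF. We have $\det\mathbf A=\det(\sigma^2\mathbf I+\mathbf{SVS}^*)\det(\mathbf I+(\mathbf P-\mathbf V)\mathbf J)$ and

$$\mathbf I+(\mathbf P-\mathbf V)\mathbf J=\boldsymbol\Lambda(\mathbf I+\mathbf{TB}),\qquad\boldsymbol\Lambda=\operatorname{diag}\Big(\frac{1+b_kp_k}{1+b_kv_k}\Big). \tag{2.2}$$

This gives (2.1) and $Z>0$. Since $Z$ is affine in each of the independent centered variables $t_k$, its mean is its value at $\mathbf T=0$. $\square$

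The next lemma measures the loss in Jensen's inequality $E\log Z\le0$. For a Hermitian matrix $\mathbf R$ put

$$\Psi_1=\sum_kR_{kk}^2,\qquad\Psi_2=\sum_{k,l}|R_{kl}|^4,\qquad\Psi=\Psi_1+\Psi_2 .$$

LEMMA 2.2. *Let $\mathbf B$ be Hermitian. Let $t_k$ be independent and centered, with values in intervals $I_k\subset[-L,L]$. Suppose that, for every diagonal $\mathbf T$ with $T_{kk}\in I_k$, we have $\det(\mathbf I+\mathbf{TB})>0$ and $\mathbf R=\mathbf B(\mathbf I+\mathbf{TB})^{-1}$ has norm at most $L$. Then, with $M=M(L)$,*

$$E\Psi(\mathbf R)\le M\Psi(\mathbf B),\qquad -E\log\det(\mathbf I+\mathbf{TB})\le M\Psi(\mathbf B).$$

*If also $Et_k^2\ge1/L$ for all $k$, then $-E\log\det(\mathbf I+\mathbf{TB})\ge\Psi(\mathbf B)/M$.*

PROOF. For $\theta\in[0,1]$, let $T_{kk}$ equal $t_k$ with probability $\theta$ and $0$ otherwise, independently in $k$. The matrix $\mathbf R$ is Hermitian, and equals $\mathbf B$ at $\theta=0$. Let $\mathbf R^{m,x}$ be its value when $T_{mm}$ is replaced by $x$. Let $t_m'$ be an independent copy of $t_m$, and let $E'$ integrate over it. Then

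$$\frac d{d\theta}Ef(\mathbf R)=\sum_mE\big[f(\mathbf R^{m,t_m'})-f(\mathbf R^{m,0})\big]. \tag{2.3}$$

If $\mathbf r_m$ is the $m$th column of $\mathbf R$, then

$$\mathbf R^{m,x}=\mathbf R-\kappa_m(x)\mathbf r_m\mathbf r_m^*,\qquad\kappa_m(x)=\frac{x-T_{mm}}{1+(x-T_{mm})R_{mm}}. \tag{2.4}$$

The denominator is the ratio of the new determinant to the old one. It is positive and at most $1+2L^2$. By symmetry so is its reciprocal. Hence $\kappa_m(x)$ is bounded and equals $x-T_{mm}+O(|R_{mm}|)$. Also, the $m$th column of $\mathbf R^{m,x}$ is $\mathbf r_m$ times a factor in $[1/M,M]$.

Let $W_{kl}=|R_{kl}|^2$. The row sums of $\mathbf W$ are at most $L^2$, so $\|\mathbf W\|\le L^2$, while $\|\mathbf W\|_F^2=\Psi_2$. Let $\mathbf U$ have entries $4|R_{kl}|^2R_{kl}+2\delta_{kl}R_{kk}$, so that $\|\mathbf U\|_F^2\le M\Psi$. For bounded $\kappa$, Taylor's formula gives

$$\Psi(\mathbf R-\kappa\mathbf r_m\mathbf r_m^*)=\Psi(\mathbf R)-\kappa(\mathbf{RUR})_{mm}+O(e_m),$$

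$$e_m=\sum_kW_{km}^2+\sum_{k,l}\big(W_{kl}W_{km}W_{lm}+W_{km}^2W_{lm}^2\big).$$

Here $\sum_me_m\le M\Psi_2+\operatorname{tr}\mathbf W^3\le M\Psi_2$.

Since $t_m'$ is centered, $E'\kappa_m(t_m')-\kappa_m(0)=O(|R_{mm}|)$. The linear terms in (2.3) are therefore bounded by

$$M\sum_m|R_{mm}|\,|(\mathbf{RUR})_{mm}|\le M\Psi_1^{1/2}\|\mathbf U\|_F\le M\Psi .$$

Thus $|dE\Psi/d\theta|\le ME\Psi$, and Gronwall's inequality gives

$$E\Psi(\mathbf R)\asymp\Psi(\mathbf B),\qquad0\le\theta\le1. \tag{2.5}$$

Next let $x_m=t_m'R^{m,0}_{mm}$. It is centered and $1+x_m\in[1/M,M]$. As in (2.3),

$$-\frac d{d\theta}E\log\det(\mathbf I+\mathbf{TB})=\sum_mE[x_m-\log(1+x_m)]\asymp\sum_mEt_m^2\,ER_{mm}^2. \tag{2.6}$$

The upper bounds follow from (2.5) and (2.6).

For the lower bound, apply (2.4) starting from $\mathbf R^{m,0}$, with $\kappa=t_m'/(1+x_m)$:

$$\Psi_1(\mathbf R^{m,t_m'})-\Psi_1(\mathbf R^{m,0})=\sum_k\big(\kappa^2|R^{m,0}_{km}|^4-2\kappa R^{m,0}_{kk}|R^{m,0}_{km}|^2\big).$$

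We have $E'\kappa^2\ge1/M$ and $|E'\kappa|\le M|R_{mm}|$. Moreover $|R^{m,0}_{km}|^2\asymp W_{km}$ and $|R^{m,0}_{kk}|\le|R_{kk}|+MW_{km}$. After applying $E'$ and summing over $m$, we obtain at least

$$\Psi_2/M-M\Psi_1-M(\Psi_1\Psi_2)^{1/2}.$$

By Young's inequality and (2.5), $dE\Psi_1/d\theta\ge\Psi(\mathbf B)/M-ME\Psi_1$. Hence $E\Psi_1\ge\theta\Psi(\mathbf B)/M$. Integrating (2.6) completes the proof. $\square$

Lemma 2.2 applies to the matrices of Lemma 2.1 whenever $p_k\le\bar p$ and $b_k\le\sigma^{-2}$. Take $I_k$ to be the image of $[0,\bar p]$ under $p_k\mapsto t_k$. The determinant is positive by (2.1), and (2.2) gives

$$(\mathbf I+\mathbf{TB})^{-1}=\big(\mathbf I-(\mathbf P-\mathbf V)\mathbf S^*\mathbf A^{-1}\mathbf S\big)\boldsymbol\Lambda .$$

So the constant $L$ in the lemma depends only on $\bar p$, $\sigma$ and $\|\mathbf S\|$.

We turn to the theorem. For positive $v_k$, the last equation in (1.4) determines $\lambda$ uniquely and continuously, and $\lambda\le\sum v_k/N$. Thus (1.4) is a fixed point equation for a continuous map of the cube

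$$\Big[\big(\sigma^2+\textstyle\sum_k Ep_k/N\big)^{-1},\ \sigma^{-2}\Big]^K$$

into itself. Brouwer's theorem gives a solution.

We use the following result of [21] for nonrandom powers $v_k$. With $\lambda$ as in (1.4), the maximum of $\log\det(\mathbf I+\sigma^{-2}\mathbf{SVS}^*)$ over matrices with unit columns is

$$N\log\Big(1+\frac\lambda{\sigma^2}\Big)+\sum_k\log\frac{\sigma^2+\max(\lambda,v_k)}{\sigma^2+\lambda}. \tag{2.7}$$

It is attained by a real matrix $\mathbf S_0$ whose columns satisfy

$$\mathbf S_0\mathbf V\mathbf S_0^*\,\mathbf s_k=\max(\lambda,v_k)\,\mathbf s_k. \tag{2.8}$$

(By the Schur–Horn theorem, real and complex signatures produce the same set of spectra.)

Take logarithms and expectations in (2.1). Since $E\log Z\le0$ and $v_k+1/b_k=\sigma^2+\max(\lambda,v_k)$, the bound (2.7) yields (1.5).

For the enlarged system, take orthogonal $n\times n$ matrices $\mathbf O_k$. Using the columns of $\mathbf S_0$, set

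$$\mathbf S_n=(\mathbf s_1\otimes\mathbf O_1,\dots,\mathbf s_K\otimes\mathbf O_K).$$

This matrix has unit columns and norm $\|\mathbf S_0\|$, and it attains (2.7) for the enlarged system. Hence $nC_*-C(\mathbf S_n)=-E\log Z$.

The matrix $\mathbf J$ for $\mathbf S_n$ has blocks $J^0_{kl}\mathbf O_k^T\mathbf O_l$, where $\mathbf J^0$ is the corresponding matrix for $\mathbf S_0$. By (2.8), $J^0_{kk}=j_k$, so the diagonal blocks of $\mathbf B$ vanish. For independent Haar matrices $\mathbf O_k$ and $k\neq l$, the fourth powers of the entries of $\mathbf O_k^T\mathbf O_l$ have expected sum at most $3$. Some choice therefore has $\Psi(\mathbf B)=O(1)$. Lemma 2.2 now settles the case of bounded powers.

Unbounded powers are truncated in a way that preserves (1.4). Regard $t_k$ as an increasing concave function of $p_k$. On $\{p_k>a\}$ replace $p_k$ by the constant $a_k$ defined by

$$t_k(a_k)=E[t_k\mid p_k>a], \tag{2.9}$$

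and call the result $\tilde p_k$. Since $Et_k(\tilde p_k)=0$, the same $b_k,v_k,\lambda$ solve (1.4) for the new powers.

Concavity gives $a_k\le E[p_k\mid p_k>a]$, so $E|p_k-\tilde p_k|\to0$ as $a\to\infty$. Both $\log\det\mathbf A$ and $\log(p_k+1/b_k)$ are $\sigma^{-2}$-Lipschitz in $p_k$. Letting $n\to\infty$ and then $a\to\infty$ finishes the proof.

**3. Proof of Theorem 1.2.** Write $v=v(b)$. Since $c\le L^2$, both $b$ and $v$ lie in compact subsets of $(0,\infty)$ determined by $H,\sigma,L$. Also $Et_k^2\ge1/M$. Denote the two terms of $\Delta$ by $\Delta_1$ and $\Delta_2$. By (2.1),

$$C_*-C(\mathbf S)=D-E\log Z,\qquad D=N\log(\sigma^2+cv)-\log\det(\sigma^2\mathbf I+v\mathbf{SS}^*). \tag{3.1}$$

The eigenvalues of $\mathbf{SS}^*$ lie in $[0,L^2]$ and have mean $c$, so $D\asymp\Delta_1$.

By (1.6), $j_k=(\sigma^2+cv)^{-1}$. The resolvent identity then gives

$$\mathbf B=\frac{\mathbf S^*\mathbf S-\mathbf I}{\sigma^2+cv}+\mathbf E,\qquad\|\mathbf E\|\le M,\qquad\|\mathbf E\|_F^2\le M\Delta_1 .$$

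Since $\mathbf S^*\mathbf S-\mathbf I$ has zero diagonal, it follows that $\Delta_1+\Psi(\mathbf B)\asymp\Delta$. For bounded powers, Lemma 2.2 and (3.1) give $C_*-C(\mathbf S)\asymp\Delta$.

Next differentiate the logarithm of (2.1) in $p_k$ at $p_k=v$. In the notation of Lemma 2.2,

$$\frac{\eta_k}{1+v\eta_k}-\frac b{1+vb}=R^{k,0}_{kk}.$$

As $\eta_k\le\sigma^{-2}$, this implies $|\eta_k-b|\le M|R_{kk}|$. The bound $E\Psi(\mathbf R)\le M\Psi(\mathbf B)$ completes (1.8).

Now let $H$ be unbounded, and mark by a tilde the quantities built from (2.9). Because $Z$ is affine in each $t_k$, we have $\tilde Z=E[Z\mid\tilde p_1,\dots,\tilde p_K]$. Hence $-E\log Z\ge-E\log\tilde Z$. Fixing $a$ so that $\tilde p_k$ is nondegenerate proves (1.7).

If $\Delta=o(N)$, then (1.8) for the truncated powers and the Lipschitz bound of Section 2 give $C_*-C(\mathbf S)=o(N)$. The constants in (1.8) are uniform for each fixed $a$.

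It remains to compare $\eta_k$ with $\tilde\eta_k$. Fix $a_0$ with $P(p\le a_0)\ge1/2$, and let $a\ge a_0$. On $\{p_k\le a_0\}$,

$$\mathbf s_k^*(\mathbf A^{-1}-\tilde{\mathbf A}^{-1})\mathbf s_k=\frac{\eta_k-\tilde\eta_k}{(1+p_k\eta_k)(1+p_k\tilde\eta_k)} .$$

This event is independent of $(\eta_k,\tilde\eta_k)$. The matrix $\mathbf S^*(\mathbf A^{-1}-\tilde{\mathbf A}^{-1})\mathbf S$ has norm at most $L^2/\sigma^2$ and rank at most $\#\{k:p_k>a\}$. Bounding the sum of its absolute diagonal entries by its trace norm gives

$$\frac1K\sum_kE|\eta_k-\tilde\eta_k|\le MP(p>a),$$

with $M$ independent of $a$. The last assertion follows from (1.8) for the truncated powers.

**4. Proof of Theorem 1.3.** Put $\mathbf G=\mathbf A^{-1}$ and

$$m=\frac1NE\operatorname{tr}\mathbf G,\qquad\bar h=\frac1K\sum_kEh(\eta_k),\qquad\bar w=\frac1K\sum_kE[h(\eta_k)v(\eta_k)].$$

Since $\eta_k$ is independent of $p_k$, the left side of (1.9) is $1-\bar h$. The next lemma replaces the usual concentration of $\eta_k$, which fails for arbitrary signatures.

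LEMMA 4.1. *We have $\sigma^2m+c\bar h=1$ and $\bar h^2\le m\bar w$.*

PROOF. Let $E_k$ integrate over $p_k$ alone. From $\mathbf{Gs}_k=\mathbf A_k^{-1}\mathbf s_k/(1+p_k\eta_k)$ and (1.3),

$$E_k[p_k\mathbf{Gs}_k]=v(\eta_k)E_k[\mathbf{Gs}_k],\qquad v(\eta_k)E_k[\mathbf s_k^*\mathbf{Gs}_k]=h(\eta_k). \tag{4.1}$$

Taking expectations in $\mathbf{GA}=\mathbf I$ therefore gives

$$\mathbf I=\sigma^2E\mathbf G+\sum_kE[v(\eta_k)\mathbf{Gs}_k\mathbf s_k^*]. \tag{4.2}$$

The trace of (4.2) is the first assertion.

For $a>0$ let $\mathbf Y=(\sigma^2\mathbf I+a\mathbf{SS}^*)^{-1/2}$. By (4.2),

$$\operatorname{tr}\mathbf Y=\sigma^2E\operatorname{tr}\mathbf{YG}+\sum_kE[v(\eta_k)\mathbf s_k^*\mathbf{YGs}_k].$$

Write $\mathbf G=\mathbf G^{1/2}\mathbf G^{1/2}$ and apply the Cauchy–Schwarz inequality:

$$(\operatorname{tr}\mathbf Y)^2\le E\Big[\sigma^2\operatorname{tr}\mathbf{YGY}+a\sum_k\mathbf s_k^*\mathbf{YGYs}_k\Big]\;E\Big[\sigma^2\operatorname{tr}\mathbf G+\frac1a\sum_kv(\eta_k)^2\mathbf s_k^*\mathbf{Gs}_k\Big].$$

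By the choice of $\mathbf Y$, the first factor is $Nm$. By (4.1), the second is $N(\sigma^2m+c\bar w/a)$. Jensen's inequality gives $\operatorname{tr}\mathbf Y\ge N(\sigma^2+ac)^{-1/2}$. Consequently

$$1\le m(\sigma^2+ac)(\sigma^2m+c\bar w/a).$$

With $a=(\bar w/m)^{1/2}$ this becomes $1\le\sigma^2m+c(m\bar w)^{1/2}$. Comparison with the first assertion gives the second. $\square$

*Part* (i). Write $h=h(\eta)$, $v=v(\eta)$ and $\delta_0=K^{-1}\sum_kP(\eta_k<\eta)$. We may assume $\delta_0\le1/2$. By monotonicity of $h$ and $v$,

$$\bar h\ge(1-\delta_0)h,\qquad\bar w\le v\bar h+\delta_0Ep .$$

Lemma 4.1 gives $\sigma^2\bar h\le(1-c\bar h)v+\delta_0Ep/\bar h$. Since $v/h=v+1/\eta$, it follows that

$$h\big(\sigma^2+(c-1)v-1/\eta\big)=h(\sigma^2+cv)-v\le\delta_0\big(\sigma^2+cv+2Ep/h\big).$$

The left side is positive for $\eta>b$, which proves (i).

*Part* (ii). Define $\bar\eta$ by $h(\bar\eta)=\bar h$. We claim that

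$$\bar h\le m\,v(\bar\eta). \tag{4.3}$$

Under (c), Jensen's inequality gives $\bar w\le\bar h\,v(\bar\eta)$, and (4.3) follows from Lemma 4.1.

Under (c′), we have $m=K^{-1}\sum_kEj(\eta_k)$ by (4.1), where $j(\eta)=h(\eta)/v(\eta)=E[\eta/(1+\eta p)]$. The derivative

$$\frac{dj}{dh}=\frac{E(1+\eta p)^{-2}}{E[p(1+\eta p)^{-2}]}$$

is nondecreasing in $\eta$, for the same reason that $v$ is nonincreasing. So $j$ is convex in $h$, and Jensen's inequality again gives (4.3).

Inserting $m=(1-c\bar h)/\sigma^2$ in (4.3) yields $\sigma^2+(c-1)v(\bar\eta)\le1/\bar\eta$. Thus $\bar\eta\le b$, which is (1.9). Since $h(b)=v(b)/(\sigma^2+cv(b))$, an equivalent form of (1.9) is

$$m\ge m_*(\sigma^2). \tag{4.4}$$

*Part* (iii). For on–off fading with activity probability $\pi$, we have $hv=h-(1-\pi)h/(1-h)$, which is concave.

For Rayleigh fading we may take $Ep=1$. Put

$$\phi=(1+\eta p)^{-1},\qquad u=1-v,\qquad d=h-u,$$

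and let a prime denote $\eta\,\partial/\partial\eta$. Integration by parts gives $n\eta E\phi^{n+1}=1-E\phi^n$. Also $\eta v=h/(1-h)$. These identities imply

$$h'=(1-h)u,\qquad v'=-vd/h .$$

The slope of $hv$ as a function of $h$ is therefore $q=v-vd/((1-h)u)$. One more differentiation gives

$$q'=-\frac{vQ}{h(1-h)u^2},\qquad Q=vh(u-vh)-2ud^2 .$$

We must show that $Q\ge0$.

Under the density proportional to $\phi e^{-p}$, the same identities and $\eta p\phi=1-\phi$ give

$$\operatorname{Var}\phi=\frac{v(u-vh)}{2h},\qquad\operatorname{Var}p=\frac{vu}h,\qquad\operatorname{Cov}(p,\phi)=-\frac{vd}h .$$

Since $\phi$ decreases in $p$, we get $d>0$. The Cauchy–Schwarz inequality gives $u(u-vh)\ge2d^2$. Hence $Q\ge0$ whenever $vh\ge u^2$.

For the remaining case we need $d<\min(v,1/4)$. The first bound is just $h<1$. For the second, $d\to0$ as $\eta\to0$. At any point where $d=1/4$,

$$d'=(v-d)u-\frac{vd}h<\Big(v-\frac14\Big)(1-v)-\frac v4=-\Big(v-\frac12\Big)^2\le0 .$$

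So $d$ never reaches $1/4$.

Now suppose $vh<u^2$. Then $t=vh/u$ lies in $(v,1-v)$. Thus $v<1/2$ and

$$vh(u-vh)=u^2t(1-t)\ge u^3v .$$

It suffices to check that $v(1-v)^2\ge2d^2$. For $1/4\le v\le1/2$ the left side is at least $1/8$. For $v\le1/4$ it is at least $2v^2$. This completes the proof of the theorem.

*The example in Remark* 1.3. Let $p$ equal $1$ or $\varepsilon$ with probability $1/2$ each. Let $18$ divide $K$, and put $N=K/2+K/9$. Give the $i$th pair of users the signatures

$$\big(\sqrt{1-\tau^2}\,\mathbf e_i,\ \pm\tau\mathbf u_i\big),\qquad\tau=1/10 .$$

Here the $\mathbf e_i$ form the standard basis of $\mathbb R^{K/2}$, and the $\mathbf u_i$ are independent uniform unit vectors in $\mathbb R^{K/9}$.

With probability tending to one, there are $K/8+o(K)$ pairs with both powers $1$, and $K/8+o(K)$ with both powers $\varepsilon$. By the Bai–Yin theorem [2] there is an absolute $\kappa\in(0,1)$ such that, also with probability tending to one, the sum of $\mathbf u_i\mathbf u_i^T$ over pairs of the first kind is at least $\kappa\mathbf I$, while the sum over all pairs is at most $\kappa^{-1}\mathbf I$.

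In the quadratic form of $\mathbf{SPS}^*$, the cross terms cancel within pairs of equal powers. For the strong user of each mixed pair, use $(x+y)^2\ge\kappa^2x^2/2-\kappa^2y^2$. It follows that $\mathbf{SPS}^*$ dominates a diagonal matrix with $K/8+o(K)$ entries equal to $2\varepsilon(1-\tau^2)$ and all other entries at least an absolute positive constant. For some fixed choice of the $\mathbf u_i$, and every $\sigma>0$,

$$\limsup_{K\to\infty}\frac NK\,m\le\frac1{15.84\,\varepsilon}+M ,$$

where $M$ is absolute.

On the other hand $m_*=j(b)\ge(h(b)-1/2)/\varepsilon$, and (1.6) gives $h(b)\to1/c=11/18$ as $\sigma\to0$. Thus $\liminf_{\sigma\to0}(N/K)m_*\ge11/(162\varepsilon)$. Since $11/162>1/15.84$, inequality (4.4) fails for small $\varepsilon$, then small $\sigma$, and large $K$.

**5. Proofs of Corollaries 1.1 and 1.2.** By Theorem 8.1 of [8], a continuous operator convex function on $[0,\infty)$ has the form

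$$f(x)=a_0+a_1x+a_2x^2+\int_{(0,\infty)}\Big(\frac x{1+z}-1+\frac z{x+z}\Big)\,d\mu(z),$$

where $a_2\ge0$, $\mu\ge0$ and $\int(1+z)^{-2}\,d\mu<\infty$.

The expected spectral distribution of $\mathbf{SPS}^*$ has mean $cEp$. Letting $\sigma\to\infty$ in (1.10) shows that $F^{c,H}$ has the same mean. So (1.11) is an equality for affine functions.

For $(x+z)^{-1}$, inequality (1.11) is (4.4). For $x^2$ it follows by monotone convergence from

$$zx-z^2+\frac{z^3}{x+z}\uparrow x^2\qquad(z\to\infty).$$

Integration against $\mu$, justified by the finite second moments, proves (1.11).

For (1.12), note that changing one power changes $\operatorname{tr}\mathbf A^{-1}$ by at most $\sigma^{-2}$. The Efron–Stein inequality and (4.4) give, for each fixed $\sigma$,

$$\operatorname{tr}(\mathbf S_{\mathcal A}\mathbf S_{\mathcal A}^*+\sigma^2\mathbf I)^{-1}\ge Nm_*(\sigma^2)-o_P(N). \tag{5.1}$$

The two sampling schemes can be coupled so that they differ in $o_P(K)$ columns. Hence (5.1) holds for both. For on–off fading, (1.6) reads

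$$1=\sigma^2b+\frac{(c-1)\pi b}{1+(1-\pi)b}. \tag{5.2}$$

If $\alpha>1$, then $b$ stays bounded as $\sigma\to0$, and $v(b)\to(\alpha-1)/(c-1)$. The second bound in (1.12) follows from (5.1) and (1.10).

If $\alpha<1$, subtract $(N-|\mathcal A|)/\sigma^2$ from both sides of (5.1). This gives

$$|\mathcal A|^{-1}\operatorname{tr}(\mathbf S_{\mathcal A}^*\mathbf S_{\mathcal A}+\sigma^2\mathbf I)^{-1}\ge\frac1{\sigma^2(1+b)}-o_P(1).$$

By (5.2), $\sigma^2b\to(1-\alpha)/(1-\pi)$ as $\sigma\to0$. The first bound follows, and Corollary 1.1 is proved.

Finally, (2.1) gives

$$\log\det(\sigma^{-2}\mathbf A)-C_*=\sum_k\big[\log(1+bp_k)-E\log(1+bp)\big]-D+\log Z,$$

with $D\ge0$ as in (3.1). The sum obeys the central limit theorem. Since $E(\log Z)_+\le EZ=1$, the first assertion of Corollary 1.2 follows. If $\|\mathbf S\|=O(1)$, then (1.8) and (3.1) give $D+E|\log Z|\le2+M\Delta(\mathbf S)$, which proves the second.

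## REFERENCES

[1] ANDERSON, G. W. and FARRELL, B. (2014). Asymptotically liberating sequences of random unitary matrices. *Adv. Math.* **255** 381–413.

[2] BAI, Z. D. and YIN, Y. Q. (1993). Limit of the smallest eigenvalue of a large dimensional sample covariance matrix. *Ann. Probab.* **21** 1275–1294.

[3] CHEN, Y., GOLDSMITH, A. J. and ELDAR, Y. C. (2017). On the minimax capacity loss under sub-Nyquist universal sampling. *IEEE Trans. Inform. Theory* **63** 3348–3367.

[4] DEBBAH, M., HACHEM, W., LOUBATON, P. and DE COURVILLE, M. (2003). MMSE analysis of certain large isometric random precoded systems. *IEEE Trans. Inform. Theory* **49** 1293–1311.

[5] HAIKIN, M., GAVISH, M., MIXON, D. G. and ZAMIR, R. (2021). Asymptotic frame theory for analog coding. *Found. Trends Commun. Inf. Theory* **18** 526–645.

[6] HAIKIN, M., ZAMIR, R. and GAVISH, M. (2017). Random subsets of structured deterministic frames have MANOVA spectra. *Proc. Natl. Acad. Sci. USA* **114** E5024–E5033.

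[7] HAIKIN, M., ZAMIR, R. and GAVISH, M. (2018). Frame moments and Welch bound with erasures. In *Proc. IEEE Int. Symp. Inform. Theory*.

[8] HIAI, F., MOSONYI, M., PETZ, D. and BÉNY, C. (2011). Quantum $f$-divergences and error correction. *Rev. Math. Phys.* **23** 691–747.

[9] HOEFFDING, W. (1963). Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* **58** 13–30.

[10] KITAGAWA, K. and TANAKA, T. (2008). Optimization of sequences in CDMA systems: A statistical-mechanics approach. arXiv:0810.0154.

[11] KUNISKY, D. (2023). Generic MANOVA limit theorems for products of projections. Preprint.

[12] MARCUS, A. W., SPIELMAN, D. A. and SRIVASTAVA, N. (2015). Interlacing families II: Mixed characteristic polynomials and the Kadison–Singer problem. *Ann. of Math.* **182** 327–350.

[13] NICA, A. and SPEICHER, R. (1996). On the multiplication of free $N$-tuples of noncommutative random variables. *Amer. J. Math.* **118** 799–837.

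[14] PAN, G.-M., GUO, M.-H. and ZHOU, W. (2007). Asymptotic distributions of the signal-to-interference ratios of LMMSE detection in multiuser communications. *Ann. Appl. Probab.* **17** 181–206.

[15] RUPF, M. and MASSEY, J. L. (1994). Optimum sequence multisets for synchronous code-division multiple-access channels. *IEEE Trans. Inform. Theory* **40** 1261–1266.

[16] SHAMAI, S. and VERDÚ, S. (2001). The impact of frequency-flat fading on the spectral efficiency of CDMA. *IEEE Trans. Inform. Theory* **47** 1302–1327.

[17] SOVEN, P. (1967). Coherent-potential model of substitutional disordered alloys. *Phys. Rev.* **156** 809–813.

[18] TSE, D. N. C. and HANLY, S. V. (1999). Linear multiuser receivers: Effective interference, effective bandwidth and user capacity. *IEEE Trans. Inform. Theory* **45** 641–657.

[19] TSE, D. N. C. and ZEITOUNI, O. (2000). Linear multiuser receivers in random environments. *IEEE Trans. Inform. Theory* **46** 171–188.

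[20] TULINO, A. M., CAIRE, G., SHAMAI, S. and VERDÚ, S. (2010). Capacity of channels with frequency-selective and time-selective fading. *IEEE Trans. Inform. Theory* **56** 1187–1215.

[21] VISWANATH, P. and ANANTHARAM, V. (1999). Optimal sequences and sum capacity of synchronous CDMA systems. *IEEE Trans. Inform. Theory* **45** 1984–1991.

[22] VISWANATH, P., ANANTHARAM, V. and TSE, D. N. C. (1999). Optimal sequences, power control, and user capacity of synchronous CDMA systems with linear MMSE multiuser receivers. *IEEE Trans. Inform. Theory* **45** 1968–1983.
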